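\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ntn}[thm]{Convention}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
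\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Ore localisations of the Weyl algebra via rigid connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rings between the first complex Weyl algebra $A$ and its skew field of fractions are indexed by sets of simple $A$-modules. We show that such a ring need not be an Ore localisation of $A$, settling a problem studied by M\"uller and Zhang. The answer is governed by rigidity in the sense of Katz. The ring attached to any set of rigid simple modules is an Ore localisation. On the other hand, every non-rigid irreducible connection on the affine line has the same formal type as one whose ring inverts no non-scalar element of $A$. The obstruction is a K\"ahler two-form on the field of constants, which we compute in an explicit example of rank two. We also determine the elements of $A$ whose powers form an Ore set.
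\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rings of fractions}
The theory of noncommutative fractions goes back to Ore \cite{Ore}, who found the condition under which a domain has a skew field of fractions. The same condition, imposed on a multiplicative subset $S$ of the domain, ensures that the fractions $s^{-1}a$ with $s\in S$ form a ring. One then calls $S$ an \emph{Ore set} and the resulting ring an \emph{Ore localisation}.

A ring lying between a domain and its skew field of fractions is called an \emph{overring}. It is a basic problem to decide whether every overring is obtained by inverting elements. For a commutative Dedekind domain, this is so precisely when the class group is torsion \cite{Davis,GO}.

\subsection{Overrings of the Weyl algebra}
The standard example of a noncommutative Dedekind domain is the Weyl algebra
\[
A=\bC\langle x,\partial\rangle/(\partial x-x\partial-1).
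\]
Let $D$ be its skew field of fractions. Every set $\Sigma$ of isomorphism classes of simple $A$-modules determines an overring $A_\Sigma\subset D$, which should be thought of as the ring of elements with poles only along $\Sigma$. Goodearl \cite{Goodearl} proved that all overrings are of this form.

Finitely generated projective $A$-modules are stably free, so the class group of $A$ is trivial \cite{MR}. The commutative theory therefore suggests a positive answer to the following question.

\begin{ques}\label{q:main}
Is every overring of $A$ an Ore localisation?
\end{ques}

The commutative argument does not apply, because $A$ has left ideals which are not principal. The problem was studied by M\"uller and Zhang \cite{MZ,Zhang} around 1990. To our knowledge, it has remained open.

\begin{ntn}
Modules and Ore sets are taken on the left. Our negative results exclude Ore localisations on either side.
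\end{ntn}

\subsection{Constructions of Ore localisations}
The known positive results come from the following sources.

\subsubsection{Locally nilpotent elements}
If $[P,-]$ is locally nilpotent on $A$ and $P\neq0$, then the powers of $P$ form an Ore set. By a theorem of Dixmier \cite{Dixmier}, these $P$ are exactly the elements which an automorphism of $A$ carries into $\bC[x]$.

\subsubsection{Large sets of simple modules}
Zhang \cite{Zhang} showed that $A_\Sigma$ is an Ore localisation if, up to an automorphism of $A$, the set $\Sigma$ contains all simple modules which are torsion over $\bC[x]$. In this situation, $A_\Sigma$ contains the principal ideal domain $\bC(x)[\partial]$.

\subsubsection{Modules of rank at most one}
Zhang also obtained a positive answer when all modules in $\Sigma$ have rank at most one over $\bC[x]$. These correspond to differential equations of order at most one.

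\subsection{Our goal}
We show that Question \ref{q:main} has a negative answer. Let $a,b\in\bC$ be algebraically independent over $\bQ$, and adjoin to $A$ the entries of the inverse of the matrix
\begin{equation}\label{eq:T}
T=\begin{pmatrix}\partial-b & a-x\\ -(x^2+ax+a^2) & \partial+b\end{pmatrix}.
\end{equation}
The resulting subring of $D$ is strictly larger than $A$, yet no non-scalar element of $A$ is invertible in it. The simple module behind this example has rank two, the least rank allowed by Zhang's result.

Our main theorem explains where the boundary lies. Up to an automorphism of $A$, every simple module is an irreducible connection $M$ on the affine line. Recall that $M$ is \emph{rigid} if it has no infinitesimal deformations preserving its formal type at infinity \cite{Katz,BE}. We prove that
\[
M \text{ is rigid}\quad\Longleftrightarrow\quad
\begin{array}{l}A_{M'} \text{ is an Ore localisation for every irreducible}\\ \text{connection $M'$ with the same formal type as $M$.}\end{array}
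\]
It follows that $A_\Sigma$ is an Ore localisation for every set $\Sigma$ of rigid simple modules. This extends the rank one case to, for instance, all irreducible hypergeometric equations, including the confluent ones.

Finally, we prove that the locally nilpotent elements above are the only elements of $A$ whose powers form an Ore set. For this last result, we use a recent theorem of Kanel-Belov and Fedorov \cite{KF} on modules without self-extensions.

\subsubsection{Relationship to symplectic geometry and Pad\'e approximation}
Our obstruction is a version of the symplectic form on moduli spaces of meromorphic connections; see \cite{Boalch} and, for residue formulas, \cite{Krichever}. Its vanishing on scalar equations reflects the familiar fact that these form isotropic families, cf.\ \cite{Kawai}. We prove the vanishing by means of the Miura transformation \cite{DS}. The idea of evaluating a two-form at a generic point to rule out relations between cycles is due to Mumford \cite{Mumford}. The matrix \eqref{eq:T} is, up to normalisation, the linear system attached to the first Painlev\'e equation \cite{JM}.

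The positive result rests on an estimate for a Wronskian, which is a form of the generalised Fuchs relation of Bertrand and Beukers \cite{BB}. Such counts of apparent singularities go back to Riemann, and Chudnovsky \cite{Chud} used them to construct Pad\'e approximants.

\subsection{Organization of the paper}
The facts we need about overrings and connections are collected in \S\ref{s:prelim}. The two-form is constructed in \S\ref{s:form}, where we also treat the example \eqref{eq:T} and so answer Question \ref{q:main}. The main theorem is the subject of \S\ref{s:Ore}, which ends with the classification of Ore sets generated by one element.

\section{Overrings and connections}\label{s:prelim}
We use without comment that $A$ is a simple hereditary noetherian domain whose units are scalars, and that $A/As$ has finite length for $s\neq0$. Simple $A$-modules are infinite-dimensional and have only scalar endomorphisms. A reference for these facts is \cite{MR}.

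\subsection{The rings $A_\Sigma$}
Let $\Sigma$ be a set of isomorphism classes of simple $A$-modules. A module is \emph{$\Sigma$-torsion} if each of its cyclic submodules has finite length, with all composition factors in $\Sigma$.

\begin{defe}
We let $A_\Sigma\subset D$ be the preimage of the largest $\Sigma$-torsion submodule of $D/A$, and we put
\[
S_\Sigma:=\{s\in A-\{0\}\mid A/As \text{ is $\Sigma$-torsion}\}.
\]
If $\Sigma=\{M\}$, we write $A_M$ and $S_M$.
\end{defe}

If $f,g\in A_\Sigma$ and $g\neq0$, then $(Ag+Afg)/Ag\cong (A+Af)/A$. Hence $(A+Ag+Afg)/A$ is $\Sigma$-torsion, which shows that $A_\Sigma$ is a ring. Since $As^{-1}/A\cong A/As$, we have
\begin{equation}\label{eq:units}
S_\Sigma=A\cap A_\Sigma^\times.
\end{equation}

\begin{lem}\label{l:criterion}
Let $\Sigma$ be nonempty.
\begin{enumerate}
\item[(i)] If each element of each module in $\Sigma$ is killed by some element of $S_\Sigma$, then $S_\Sigma$ is an Ore set and $A_\Sigma=S_\Sigma^{-1}A$.
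\item[(ii)] If $S_\Sigma=\bC^\times$, then $A_\Sigma$ is not an Ore localisation of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $S_\Sigma$ is multiplicative by \eqref{eq:units}. By induction on the length of the submodule it generates, any element of a $\Sigma$-torsion module is killed by an element of $S_\Sigma$. Applying this to $A_\Sigma/A$, we see that every element of $A_\Sigma$ has the form $s^{-1}u$ with $s\in S_\Sigma$ and $u\in A$. This gives both assertions.

(ii) By \eqref{eq:units}, it is enough to show that $A_\Sigma\neq A$. Let $A/I\in\Sigma$. As $I$ is nonzero and projective, the dual basis lemma gives $u_i\in I$ and $f_i\in D$ with $If_i\subset A$ and $\sum f_iu_i=1$. The $f_i$ lie in $A_\Sigma$. They do not all lie in $A$, because $1\notin I$.
\end{proof}

\subsection{Connections on the affine line}
Unless we say otherwise, a \emph{connection} is an $A$-module $N$ which is finitely generated over $\bC[x]$. Such a module is free over $\bC[x]$. If $m=(m_1,\dots,m_n)$ is a basis, written as a row, then $\partial m=mU$ for some $U\in\Mat_n(\bC[x])$. The matrix of $\partial$ in the basis $mg$ is
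\[
U^g:=g^{-1}Ug+g^{-1}g',
\]
where the prime denotes $d/dx$.

\begin{lem}\label{l:smooth}
Let $N$ be an $A$-module of finite length. For all but finitely many $c\in\bC$, it is a connection with respect to the generators $x_1=\partial-cx$ and $\partial_1=-x$ of $A$.
\end{lem}

\begin{proof}
We may assume that $N=A/AP$ with $P\neq0$. Let $P_e(x,\partial)$ be the leading form of $P$, of total degree $e$. In the new generators, the coefficient of $\partial_1^e$ in $P$ is $\pm P_e(1,c)$. If this is nonzero, then $A/AP$ is finitely generated over $\bC[x_1]$.
\end{proof}

We will need Deligne's index formula \cite[II.6.21]{Deligne}. If $E$ is a vector bundle with connection on $\bA^1-S$, where $S$ is finite, then the Euler characteristic of its algebraic de Rham cohomology is
\begin{equation}\label{eq:Deligne}
\chi(\bA^1-S,E)=(1-|S|)\operatorname{rank}(E)-\sum_{z\in S\cup\{\infty\}}\Irr_z(E).
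\end{equation}
Here $\Irr_z(E)\geq0$ is the irregularity at $z$. We abbreviate $\Irr_\infty$ to $\Irr$.

\subsection{Formal structure at infinity}\label{ss:formal}
Put $K=\bC(\!(x^{-1})\!)$, $K_r=\bC(\!(x^{-1/r})\!)$ and $\oK=\bigcup_r K_r$. For $f\in\oK$, let $\deg f$ be the largest exponent occurring in $f$, and let $\res f$ be the coefficient of $x^{-1}$. Note that $\res f'=0$. The \emph{formal type} of a connection $M$ is the isomorphism class of the $K[\partial]$-module $\hM=K\otimes_{\bC[x]}M$.

Let $q\in x^{1/r}\bC[x^{1/r}]$, with $r$ as small as possible, and let $\lambda\in\bC$ and $\beta\geq1$. Writing $L$ for the symbol $\log x$, we define a $K[\partial]$-module of rank $r\beta$ by
\[
E(q,\lambda,\beta):=\bigoplus_{0\leq j<\beta}e^qx^\lambda L^j K_r.
\]
It is an iterated self-extension of the irreducible module $E(q,\lambda,1)$. By the Levelt--Turrittin theorem \cite[Chapter 3]{PS}, we can write
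\begin{equation}\label{eq:LT}
\hM\cong\bigoplus_\alpha\ \bigoplus_{\beta\in\pi_\alpha}E(q_\alpha,\lambda_\alpha,\beta),
\end{equation}
where the $E(q_\alpha,\lambda_\alpha,1)$ are pairwise non-isomorphic and $\beta$ runs over the parts of a partition $\pi_\alpha$. Each $\lambda_\alpha$ may be changed by an integer.

Let $r_\alpha$ be the integer $r$ attached to $q_\alpha$. Let $\ell_\alpha$ be the size of $\pi_\alpha$, and let $c_{\alpha,1}\geq c_{\alpha,2}\geq\cdots$ be the dual partition. The rank of $M$ is $n=\sum r_\alpha\ell_\alpha$. The space of homomorphisms from $E(q,\lambda,\beta)$ to $E(q,\lambda,\beta')$ has dimension $\min(\beta,\beta')$, so
\begin{equation}\label{eq:End}
\dim\End(\hM)=\sum_{\alpha,i}c_{\alpha,i}^2.
\end{equation}
Let $q_1,\dots,q_n$ be the list in which, for every $\alpha$, each of the $r_\alpha$ Galois conjugates of $q_\alpha$ is entered $\ell_\alpha$ times. Put $|q|=\deg q$ for $q\neq0$, and $|0|=0$. Then
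\begin{equation}\label{eq:Irr}
\Irr(M^\vee\otimes M)=\sum_{i,j}|q_i-q_j|.
\end{equation}

\section{The two-form of a connection}\label{s:form}
Fix a subfield $k\subset\bC$. We apply the differential $\rd:\bC\to\Omega^1_{\bC/k}$ to elements of $\oK$ coefficient by coefficient. This gives a derivation which commutes with $d/dx$. Its values are Puiseux series with coefficients in $\Omega^1_{\bC/k}$. For $n\times n$ matrices $\xi,\eta$ of such series, put
\[
\langle\xi,\eta\rangle:=\res\tr(\xi\wedge\eta)\in\Omega^2_{\bC/k}.
\]
This pairing is antisymmetric and invariant under conjugation by $\GL_n(\oK)$.

\subsection{A cocycle for the gauge action}
For $V\in\Mat_n(\oK)$, write $\nabla_V\xi=\xi'+[V,\xi]$. Integration by parts and antisymmetry give
\begin{equation}\label{eq:sym}
\langle\xi,\nabla_V\eta\rangle=\langle\eta,\nabla_V\xi\rangle.
\end{equation}
Applying $\rd$ to the definition of $U^g$, we find
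\begin{equation}\label{eq:variation}
\rd(U^g)=g^{-1}(\rd U)g+\nabla_{U^g}(g^{-1}\rd g)=g^{-1}\big(\rd U+\nabla_U(\rd g\,g^{-1})\big)g.
\end{equation}
For $U\in\Mat_n(\oK)$ and $g\in\GL_n(\oK)$, we define
\begin{equation}\label{eq:cocycle}
\boxed{c(U,g):=\langle \rd g\,g^{-1},\rd U\rangle+\langle g^{-1}\rd g,\rd(U^g)\rangle}
\end{equation}

\begin{lem}\label{l:cocycle}
We have $c(U,gh)=c(U,g)+c(U^g,h)$.
\end{lem}

\begin{proof}
Put $V=U^g$, $\eta=g^{-1}\rd g$ and $\xi=\rd h\,h^{-1}$. Then $g^{-1}\rd(gh)h^{-1}=\eta+\xi$, and \eqref{eq:variation} gives
\[
g^{-1}(\rd U)g=\rd V-\nabla_V\eta,\qquad h\,\rd(V^h)\,h^{-1}=\rd V+\nabla_V\xi.
\]
By invariance of the pairing,
\begin{align*}
c(U,g)&=\langle\eta,\,2\rd V-\nabla_V\eta\rangle,\\
c(V,h)&=\langle\xi,\,2\rd V+\nabla_V\xi\rangle,\\
c(U,gh)&=\langle\eta+\xi,\,2\rd V-\nabla_V\eta+\nabla_V\xi\rangle.
\end{align*}
The third expression minus the first two is $\langle\eta,\nabla_V\xi\rangle-\langle\xi,\nabla_V\eta\rangle$, which is zero by \eqref{eq:sym}.
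\end{proof}

\subsection{Formal flags}
Let $N$ be a connection of rank $n$. A \emph{formal flag} of $N$ is a complete flag $F=(F_1\subset\dots\subset F_n)$ of $\partial$-stable subspaces of $\oK\otimes_{\bC[x]} N$. Formal flags exist by \eqref{eq:LT}. A basis is \emph{adapted} to $F$ if its first $i$ members span $F_i$ for every $i$. The matrix of $\partial$ in such a basis is upper triangular.

If $e$ spans $F_i/F_{i-1}$, then $\partial e=v_ie$ for some $v_i\in\oK$. We say that $N$ \emph{has exponents in $k$} if, for every $i$, the terms of $v_i$ of degree $\geq-1$ have coefficients in $k$. Replacing $e$ by $fe$ changes these terms only by $(\deg f)x^{-1}$, and $\deg f\in\bQ$. By the Jordan--H\"older theorem, the condition is therefore independent of all choices. It is also preserved by extensions.

\begin{defe}
Suppose that $N$ has exponents in $k$, and let $F$ be a formal flag of $N$. Choose a $\bC[x]$-basis $m$ of $N$, with matrix $U$, and $g\in\GL_n(\oK)$ such that $mg$ is adapted to $F$. We put
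\[
\omega(N,F):=c(U,g)\in\Omega^2_{\bC/k}.
\]
\end{defe}

\begin{lem}\label{l:additive}
\begin{enumerate}
\item[(i)] The form $\omega(N,F)$ does not depend on $m$ or $g$.
\item[(ii)] Let $0\to N'\to N\to N''\to0$ be an exact sequence of connections with exponents in $k$. If $F$ is the formal flag of $N$ obtained from formal flags $F'$ of $N'$ and $F''$ of $N''$, then
\[
\omega(N,F)=\omega(N',F')+\omega(N'',F'').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\gamma\in\GL_n(\bC[x])$, then $c(U,\gamma)$ is the residue of a polynomial and so vanishes. Lemma \ref{l:cocycle} gives $c(U,g)=c(U^\gamma,\gamma^{-1}g)$, so the choice of $m$ is immaterial.

Any other adapted basis is $mgh$ with $h$ upper triangular. Let $h_i$, $v_i$ and $w_i$ be the diagonal entries of the upper triangular matrices $h$, $U^g$ and $U^{gh}$. Then
\[
c(U^g,h)=\sum_i\res\big(h_i^{-1}\rd h_i\wedge(\rd v_i+\rd w_i)\big).
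\]
The terms of $h_i^{-1}\rd h_i$ have degree $\leq0$, while those of $\rd v_i$ and $\rd w_i$ have degree $<-1$. Hence $c(U^g,h)=0$ and $c(U,gh)=c(U,g)$.

(ii) Choose $m$ extending a basis of $N'$. All matrices in \eqref{eq:cocycle} are then block upper triangular, and the traces involve only the diagonal blocks.
\end{proof}

\subsection{Scalar equations}
The next lemma holds for every formal flag. This will allow us to choose a flag compatible with a composition series.

\begin{lem}\label{l:Miura}
Suppose that $\oK\otimes N$ has a basis of the form $u,\partial u,\dots,\partial^{n-1}u$, and let $V$ be the matrix of $\partial$ in this basis. For every formal flag $F$, there is $g\in\GL_n(\oK)$ which carries this basis to one adapted to $F$ and satisfies $c(V,g)=0$.
\end{lem}

\begin{proof}
Put $u_j=\partial^{j-1}u$. The quotient by $F_{n-j+1}$ has dimension $j-1$ and is generated by $u$ over $\oK[\partial]$. Thus $u_1,\dots,u_{j-1}$ map to a basis of it, and $F_{n-j+1}$ contains a unique vector of the form
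\[
e_j=u_j+\sum_{i<j}h_{ij}u_i.
\]
The vectors $e_j,\dots,e_n$ span $F_{n-j+1}$. Put $e_{n+1}=0$. The vector $\partial e_j-e_{j+1}$ lies both in $F_{n-j+1}$ and in the span of $e_1,\dots,e_j$, so it is a multiple of $e_j$.

Let $h$ be the upper unitriangular matrix with entries $h_{ij}$. We have just shown that the off-diagonal entries of $V^h$ are $0$ or $1$, so $\rd(V^h)$ is diagonal. As $V$ is a companion matrix, $\rd V$ is concentrated in the last column and is therefore upper triangular. The matrices $\rd h\,h^{-1}$ and $h^{-1}\rd h$ are strictly upper triangular. Both traces in the definition of $c(V,h)$ thus vanish.

Finally, the basis $e_n,\dots,e_1$ is adapted to $F$. Since $\rd$ kills a permutation matrix, Lemma \ref{l:cocycle} shows that reversing the order does not change $c$.
\end{proof}

\begin{prop}\label{p:obstruction}
Let $s\in A$ be nonzero, and suppose that the composition factors $M_1,\dots,M_t$ of $A/As$ are connections with exponents in $k$. Then, for any formal flags $F^i$ of $M_i$,
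\[
\sum_{i=1}^t\omega(M_i,F^i)=0.
\]
\end{prop}

\begin{proof}
The module $N=A/As$ is finitely generated over $\bC[x]$, so $As$ contains an operator which is monic in $\partial$. It follows that the leading coefficient of $s$ is constant. If $n$ is the order of $s$, the classes of $1,\partial,\dots,\partial^{n-1}$ therefore form a $\bC[x]$-basis of $N$. By Lemma \ref{l:Miura}, we have $\omega(N,F)=0$ for every $F$. Now take the flag built from the $F^i$ and apply Lemma \ref{l:additive}.
\end{proof}

\begin{cor}\label{c:obstruction}
Let $M$ be an irreducible connection with exponents in $k$. If $\omega(M,F)\neq0$ for some formal flag $F$, then $S_M=\bC^\times$.
\end{cor}

\begin{proof}
If $s\in S_M$ and $A/As$ has length $t$, then $t\,\omega(M,F)=0$. Hence $t=0$ and $s$ is a unit of $A$.
\end{proof}

\subsection{An example of rank two}
For $a,b\in\bC$, let $M_{a,b}$ be the connection with basis $m_1,m_2$ and matrix
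\[
U=\begin{pmatrix} b & x^2+ax+a^2\\ x-a & -b\end{pmatrix}.
\]

\begin{prop}\label{p:example}
The connection $M_{a,b}$ is irreducible and has exponents in $\bQ$. For every formal flag $F$, we have
\[
\omega(M_{a,b},F)=2\,\rd a\wedge\rd b\in\Omega^2_{\bC/\bQ}.
\]
\end{prop}

\begin{proof}
Put $z=x-a$. We have $(m_1,\partial m_1)=(m_1,m_2)\gamma$, where
\[
\gamma=\begin{pmatrix}1&b\\0&z\end{pmatrix},\qquad
U^\gamma=\begin{pmatrix}0&x^3+b^2-a^3-b/z\\1&1/z\end{pmatrix}.
\]
In a rank one quotient of $\oK\otimes M_{a,b}$, the image $e$ of $m_1$ is nonzero and satisfies $\partial e=ve$, with
\[
v'+v^2-v/z=x^3+b^2-a^3-b/z.
\]
Comparing leading terms gives $v=\pm x^{3/2}-\tfrac14x^{-1}+(\text{terms of degree}<-1)$. In particular $v\notin\bC(x)$, so $M_{a,b}$ is irreducible. Since $\tr U=0$, the kernel of the quotient map has a generator on which $\partial$ acts by $-v$. Thus the exponents are in $\bQ$.

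By Lemmas \ref{l:cocycle} and \ref{l:Miura}, we have $\omega(M_{a,b},F)=c(U,\gamma)$. Now
\[
\rd\gamma\,\gamma^{-1}=\frac1z\begin{pmatrix}0&\rd b\\0&-\rd a\end{pmatrix},\qquad
\rd U=\begin{pmatrix}\rd b&*\\-\rd a&-\rd b\end{pmatrix},
\]
so the first term of \eqref{eq:cocycle} is $\res(2\,\rd a\wedge\rd b/z)=2\,\rd a\wedge\rd b$. The second term vanishes because
\[
\gamma^{-1}\rd\gamma=\begin{pmatrix}0&*\\0&-\rd a/z\end{pmatrix},\qquad
\rd(U^\gamma)=\begin{pmatrix}0&*\\0&\rd a/z^2\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{cor}\label{c:answer}
Let $a,b$ be algebraically independent over $\bQ$, and put $M=M_{a,b}$. Then no non-scalar element of $A$ is invertible in $A_M$, and $A_M$ is not an Ore localisation of $A$.
\end{cor}

\begin{proof}
We have $\rd a\wedge\rd b\neq0$. Apply Corollary \ref{c:obstruction}, \eqref{eq:units} and Lemma \ref{l:criterion}(ii).
\end{proof}

To recover the statement in the introduction, note that $M=A^2/A^2T$, where $T$ is the matrix \eqref{eq:T} and $A^2$ consists of row vectors. As $M$ is a torsion module, $T$ is invertible over $D$, and $A^2T^{-1}/A^2\cong M$. Hence the entries of $T^{-1}$ lie in $A_M$, and not all of them lie in $A$.

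\begin{rem}
Divide a transcendence basis of $\bC$ over $\bQ$ into pairs $(a_i,b_i)$, and let $\Sigma$ be the uncountable set of modules $M_{a_i,b_i}$. The forms $\rd a_i\wedge\rd b_i$ are linearly independent, so Proposition \ref{p:obstruction} still gives $S_\Sigma=\bC^\times$.
\end{rem}

\section{Ore localisations}\label{s:Ore}
A simple $A$-module is either one of the modules $\delta_z=A/A(x-z)$, $z\in\bC$, or the intermediate extension of an irreducible vector bundle with connection $E$ on a dense open subset of $\bA^1$. In the second case, let $j$ be the inclusion of this subset into $\bP^1$.

\begin{defe}
A simple $A$-module is \emph{rigid} if it is one of the $\delta_z$, or if
\[
\mathrm{H}^1\big(\bP^1,j_{!*}(E^\vee\otimes E)\big)=0.
\]
\end{defe}

Bloch and Esnault \cite[Theorem 4.3]{BE} proved that the Fourier transform preserves rigidity of simple modules. So does tensoring with $e^{cx^2}$. Rigidity is therefore unaffected by the change of generators in Lemma \ref{l:smooth}, and we lose nothing by working with connections on $\bA^1$.

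\subsection{Main theorem}

\begin{thm}\label{t:main}
Let $M$ be an irreducible connection on $\bA^1$.
\begin{enumerate}
\item[(i)] If $M$ is rigid, then $A_M$ is an Ore localisation of $A$. More precisely, every finite subset of $M$ is killed by an element $s\in A$ such that $A/As$ is a finite direct sum of copies of $M$.
\item[(ii)] If $M$ is not rigid, then there is an irreducible connection $M'$, with the same formal type as $M$, such that no non-scalar element of $A$ is invertible in $A_{M'}$. In particular, $A_{M'}$ is not an Ore localisation of $A$.
\end{enumerate}
\end{thm}

\begin{cor}
If $\Sigma$ is any set of rigid simple modules, then $A_\Sigma$ is an Ore localisation of $A$.
\end{cor}

\begin{proof}
Let $M\in\Sigma$. Choose generators of $A$ for which $M$ is a connection, using Lemma \ref{l:smooth}. By part (i) of the theorem, every element of $M$ is killed by an element of $S_M\subset S_\Sigma$. Now apply Lemma \ref{l:criterion}(i).
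\end{proof}

\begin{rem}
In part (ii), one cannot always take $M'=M$. For instance, $M=A/A(\partial^2-x^3)$ is not rigid, but $\partial^2-x^3$ is invertible in $A_M$. We do not decide whether $A_M$ is an Ore localisation for an individual non-rigid $M$ whose two-form vanishes. This includes all non-rigid modules defined over $\overline{\bQ}$, so the analogue of Question \ref{q:main} over $\overline{\bQ}$ is not settled here.
\end{rem}

\subsection{A numerical criterion}\label{ss:numerical}
Let $M$ be an irreducible connection of rank $n$, and put
\begin{equation}\label{eq:nu}
\nu(M):=2+\Irr(M^\vee\otimes M)-n^2-\dim\End(\hM).
\end{equation}
This is the dimension of $\mathrm{H}^1(\bP^1,j_{!*}(M^\vee\otimes M))$; see \cite[\S4]{BE}. Thus $M$ is rigid if and only if $\nu(M)=0$, a condition which depends only on the formal type.

\begin{exam}
Suppose that $n\geq2$ and that $\hM$ has slope $i/n$ with $\gcd(i,n)=1$. Then $\hM$ is irreducible and $\Irr(M^\vee\otimes M)=i(n-1)$, so $\nu(M)=(n-1)(i-n-1)$. The Airy modules $A/A(\partial^n-x)$ have $i=n+1$ and are rigid, while $\nu(M_{a,b})=2$.
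\end{exam}

The number $\nu(M)$ enters the two halves of the proof in different ways. It bounds the degree of a Wronskian, and it is the rank of an alternating form. We describe the form first.

Let $U$ be the matrix of $M$ in some basis, and put $\nabla=\nabla_U$. Write $\Mat_n(K)=\fg_+\oplus\fg_-$, where
\[
\fg_+=\Mat_n(\bC[x]),\qquad \fg_-=x^{-1}\Mat_n(\bC[\![x^{-1}]\!]).
\]
We denote the projection to $\fg_-$ by $\xi\mapsto\xi_-$, and put $(\xi,\eta)=\res\tr(\xi\eta)$. Define $\nabla_-:\fg_-\to\fg_-$ by $\nabla_-\xi=(\nabla\xi)_-$, and let $Z$ be its kernel.

\begin{lem}\label{l:form}
The image of $\nabla_-$ is $\{\xi\in\fg_-\mid\res\tr\xi=0\}$. The alternating form $(\xi_1,\nabla\xi_2)$ on $Z$ has rank $\nu(M)$.
\end{lem}

\begin{proof}
The pairing identifies $\fg_-$ with the full linear dual of $\fg_+$. Under this identification, $-\nabla_-$ is the transpose of the restriction $\nabla_+$ of $\nabla$ to $\fg_+$. The image of $\nabla_-$ is therefore the annihilator of $\ker\nabla_+=\End_A(M)=\bC$. This proves the first assertion.

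Similarly, $Z$ is dual to $\coker\nabla_+$, so \eqref{eq:Deligne} gives $\dim Z=1+\Irr(M^\vee\otimes M)-n^2$. An element $\xi\in Z$ lies in the radical of the form if and only if $\nabla\xi\in\nabla\fg_+$. The radical is thus the projection to $\fg_-$ of $\ker\nabla=\End(\hM)$, and has dimension $\dim\End(\hM)-1$. The rank is now given by \eqref{eq:nu}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} for rigid connections}
Let $M$ be any irreducible connection of rank $n$, and let $H\subset M$ be a nonzero $\bC$-subspace with basis $v_1,\dots,v_p$. By the density theorem, $v=(v_1,\dots,v_p)$ generates the $A$-module $M^{\oplus p}$. Hence
\begin{equation}\label{eq:cyclic}
v,\ \partial v,\ \dots,\ \partial^{pn-1}v
\end{equation}
is a basis of $\bC(x)\otimes M^{\oplus p}$. Its determinant with respect to a $\bC[x]$-basis of $M^{\oplus p}$ is a nonzero polynomial $W_H$, well defined up to a scalar.

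\begin{prop}\label{p:Wronskian}
Every finite subset of $M$ lies in a nonzero finite-dimensional subspace $H$ such that
\[
\deg W_H\leq\tfrac12(\dim H)^2\,\nu(M).
\]
\end{prop}

This implies Theorem \ref{t:main}(i). Indeed, if $\nu(M)=0$, then $W_H$ is constant, so \eqref{eq:cyclic} is a $\bC[x]$-basis of $M^{\oplus p}$. Expressing $\partial^{pn}v$ in this basis gives a monic operator $s\in A$ of order $pn$ with $sH=0$. The map $A/As\to M^{\oplus p}$ sending $1$ to $v$ takes a $\bC[x]$-basis to a $\bC[x]$-basis, so it is an isomorphism. Thus $s\in S_M$, and Lemma \ref{l:criterion}(i) applies.

We now prove the proposition, using the notation of \S\ref{ss:formal}. Put $\ell=\sum_\alpha\ell_\alpha$.

\subsubsection{Degrees of Wronskians}
Let $r$ be a common multiple of the $r_\alpha$, and let $\bF=\bC(L)(\!(x^{-1/r})\!)$, with $L'=1/x$. Differentiation lowers the degree in $x$ of an element of $\bF$ by at least one. Adjoin to $\bF$ the symbols $e^qx^\lambda$, for $q\in x^{1/r}\bC[x^{1/r}]$ and $\lambda\in\bC$. They are multiplied and differentiated by the usual rules, and $x^\lambda$ is identified with an element of $\bF$ when $\lambda\in\frac1r\bZ$. Call the resulting differential ring $\mathcal U$.

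We call $y\in\mathcal U$ \emph{pure of type $q$} if $y=e^qx^\lambda f$ with $f\in\bF$, and we put $\deg y=\re\lambda+\deg f$. Nonzero pure elements are invertible. The Wronskian of pure elements is pure.

\begin{lem}\label{l:Wr}
If $y_1,\dots,y_N$ are pure of types $Q_1,\dots,Q_N$, then
\[
\deg\Wr(y_1,\dots,y_N)\leq\sum_i\deg y_i+\sum_{i<j}\big(|Q_i-Q_j|-1\big).
\]
\end{lem}

\begin{proof}
We may assume that $y_1\neq0$. Then $\Wr(y_1,\dots,y_N)=y_1\Wr(z_2,\dots,z_N)$, where $z_j=y_1(y_j/y_1)'$. The element $z_j$ is pure of type $Q_j$, and $\deg z_j\leq\deg y_j+|Q_j-Q_1|-1$. The result follows by induction on $N$.
\end{proof}

\subsubsection{The subspace $H$}
Identify the two sides of \eqref{eq:LT}. Let $\Lambda\subset\hM$ be the $\bC[\![x^{-1}]\!]$-lattice whose basis consists, for each summand $E(q_\alpha,\lambda_\alpha,\beta)$, of the elements
\begin{equation}\label{eq:lattice}
e^{q_\alpha}x^{\lambda_\alpha}x^{-i/r_\alpha}L^j,\qquad 0\leq i<r_\alpha,\quad 0\leq j<\beta.
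\end{equation}
The pair $(M,\Lambda)$ defines a vector bundle $\mathcal E$ on $\bP^1$, whose space of sections is $H:=M\cap\Lambda$. Adding the same integer $t$ to all the $\lambda_\alpha$ replaces $\Lambda$ by $x^t\Lambda$ and $\mathcal E$ by $\mathcal E(t)$. We may therefore assume that $H$ is nonzero and contains the given finite set, and that $\mathrm{H}^1(\bP^1,\mathcal E)=0$. By Riemann--Roch,
\[
p:=\dim H=\deg\mathcal E+n.
\]
Here $\deg\mathcal E=\deg\det\gamma$, where $m$ is a $\bC[x]$-basis of $M$ and $m\gamma$ is the basis \eqref{eq:lattice}.

\subsubsection{Formal solutions}
Take a summand $E(q_\alpha,\lambda_\alpha,\beta)$, an $r_\alpha$-th root of unity $\zeta$, and an integer $0\leq j<\beta$. Define a map $\hM\to\mathcal U$ as follows. Project to the summand, apply $(\partial/\partial L)^j$, and substitute $\zeta x^{1/r_\alpha}$ for $x^{1/r_\alpha}$ in $q_\alpha$ and in the coefficients, leaving the symbols $x^{\lambda_\alpha}$ and $L$ unchanged. We obtain $n$ maps $\phi_1,\dots,\phi_n$. They are $K$-linear, commute with differentiation, and take values which are pure of types $q_1,\dots,q_n$ respectively.

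The matrix of values of the $\phi_i$ on the basis \eqref{eq:lattice} is block triangular. Its diagonal blocks are
\[
\big(j!\,e^{q_\alpha^\zeta}x^{\lambda_\alpha}\zeta^{-i}x^{-i/r_\alpha}\big)_{\zeta,i},
\]
where $q_\alpha^\zeta$ denotes the conjugate of $q_\alpha$. There are $\ell_\alpha$ such blocks for each $\alpha$. By Vandermonde's formula, the determinant is nonzero and free of $L$, and its degree is
\[
\sum_\alpha\ell_\alpha\Big(r_\alpha\re\lambda_\alpha-\frac{r_\alpha-1}2\Big)=\sum_\alpha r_\alpha\ell_\alpha\re\lambda_\alpha-\frac{n-\ell}2.
\]
This determinant equals $\Phi\det\gamma$, where $\Phi=\det(\phi_i(m_j))$. Hence $\Phi=e^Qx^\mu f$ for some nonzero $f\in\oK$. The logarithmic derivative of $\Phi$ is the polynomial $\tr U$. Taking residues gives $\mu+\deg f=0$, so $\deg\Phi=0$. The degree displayed above is therefore $\deg\det\gamma=p-n$; that is,
\begin{equation}\label{eq:RR}
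\sum_\alpha r_\alpha\ell_\alpha\re\lambda_\alpha=p-\frac{n+\ell}2.
\end{equation}

Applying the $\phi_i$ to the components of the vectors \eqref{eq:cyclic}, we see that the Wronskian of the $pn$ elements $\phi_i(v_l)$ is a nonzero scalar multiple of $W_H\Phi^p$. In particular, these elements are linearly independent over $\bC$, and their Wronskian has degree $\deg W_H$.

\subsubsection{Choice of bases}
Fix $\alpha$ and $\zeta$. Let $Y$ be the span of the $\phi_i(v_l)$, where $\phi_i$ runs over the $\ell_\alpha$ maps attached to $(\alpha,\zeta)$. Then $\dim Y=p\ell_\alpha$. Since $H\subset\Lambda$, we have
\[
Y\subset e^{q_\alpha^\zeta}x^{\lambda_\alpha}\,\bC[\![x^{-1/r_\alpha}]\!][L].
\]
Let $Y^j\subset Y$ be the subspace of elements of degree at most $\re\lambda_\alpha-j/r_\alpha$.

For $t\geq1$, a summand with parameter $\beta$ contributes $\min(\beta,t)$ maps whose values have degree less than $t$ in $L$. So $Y$ contains a subspace of dimension $p(c_{\alpha,1}+\dots+c_{\alpha,t})$ whose elements have degree less than $t$ in $L$. On this subspace, membership in $Y^j$ imposes at most $jt$ linear conditions. Thus $\dim Y^j\geq\sum_{i\leq t}(pc_{\alpha,i}-j)$ for every $t$. As the $c_{\alpha,i}$ are decreasing, it follows that
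\[
\dim Y^j\geq\sum_i\max(pc_{\alpha,i}-j,0).
\]
Choose a basis of $Y$ compatible with the filtration $(Y^j)$. The sum of the degrees of its members is
\begin{equation}\label{eq:echelon}
p\ell_\alpha\re\lambda_\alpha-\frac1{r_\alpha}\sum_{j\geq1}\dim Y^j\ \leq\ p\ell_\alpha\re\lambda_\alpha-\frac1{r_\alpha}\sum_i\binom{pc_{\alpha,i}}2.
\end{equation}

\subsubsection{Conclusion}
Let $y_1,\dots,y_{pn}$ be the union of these bases over all $(\alpha,\zeta)$. It differs from the family $\phi_i(v_l)$ by an invertible constant matrix, so its Wronskian also has degree $\deg W_H$. Summing \eqref{eq:echelon} and using \eqref{eq:RR} and \eqref{eq:End}, we get
\[
\sum_i\deg y_i\leq p\Big(p-\frac{n+\ell}2\Big)-\frac{p^2}2\dim\End(\hM)+\frac{p\ell}2
=p^2-\frac{pn}2-\frac{p^2}2\dim\End(\hM).
\]
The types of the $y_i$ are $q_1,\dots,q_n$, each repeated $p$ times. Lemma \ref{l:Wr} and \eqref{eq:Irr} now give
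\[
\deg W_H\leq p^2-\frac{pn}2-\frac{p^2}2\dim\End(\hM)+\frac{p^2}2\Irr(M^\vee\otimes M)-\binom{pn}2=\frac{p^2}2\,\nu(M).
\]
This proves Proposition \ref{p:Wronskian}, and with it Theorem \ref{t:main}(i). \qed

\subsection{Proof of Theorem \ref{t:main} for non-rigid connections}
We keep the notation of \S\ref{ss:numerical} and assume that $\nu(M)>0$. By Lemma \ref{l:form}, there are $\xi_1,\xi_2\in Z$ with $(\xi_1,\nabla\xi_2)\neq0$. Choose $g_0\in\GL_n(\oK)$ such that $U^{g_0}$ is upper triangular. Let $k\subset\bC$ be a countable algebraically closed field containing all coefficients of $U$, $g_0$, $\xi_1$ and $\xi_2$. Then $M$ has exponents in $k$. The first assertion of Lemma \ref{l:form} holds over $k$, with the same proof.

\subsubsection{A deformation with two parameters}
Let $R=k[\![t_1,t_2]\!]$, with maximal ideal $\fm$. We claim that there is a matrix
\[
g\in1+x^{-1}\Mat_n(R[\![x^{-1}]\!]),\qquad g\equiv1+t_1\xi_1+t_2\xi_2\pmod{\fm^2},
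\]
such that $(U^g)_-=0$.

The equation holds modulo $\fm^2$ because $\xi_1,\xi_2\in Z$. Suppose that it holds modulo $\fm^j$, with $j\geq2$. We have
\[
\res\tr U^g=\res\tr U+\res\frac{(\det g)'}{\det g}=0.
\]
Hence, in $(U^g)_-$, the coefficient of each monomial of degree $j$ in $t_1,t_2$ lies in the image of $\nabla_-$. Adding to $g$ a term $\xi$ of degree $j$ in $t_1,t_2$ changes $U^g$ by $\nabla\xi$ modulo $\fm^{j+1}$. We can therefore solve the equation modulo $\fm^{j+1}$, and the claim follows by induction.

The entries of $U^g$ lie in $R(\!(x^{-1})\!)$ and have no negative part, so they lie in $R[x]$. The fraction field of $R$ has the cardinality of the continuum, and $k$ is countable. Thus there is an embedding of $k$-algebras $R\hookrightarrow\bC$, which we fix. Let $M'$ be the connection with matrix $U^g\in\Mat_n(\bC[x])$. As $g\in\GL_n(K)$, it has the same formal type as $M$.

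\subsubsection{Irreducibility}
Suppose that $M'$ has a submodule of rank $e$, with $0<e<n$. The exterior product of a basis of it is a nonzero vector $w\in\bigwedge^eM'$ which satisfies the Pl\"ucker relations, and $\partial w=fw$ for some $f\in\bC[x]$.

Since $k$ is algebraically closed, the map $R\to k$ extends to a valuation ring $\mathcal O$ of $\bC$ with residue field $k$. Rescale $w$ so that its coefficients lie in $\mathcal O$ and one of them is a unit. Then $fw=\partial w$ has coefficients in $\mathcal O$, so $f\in\mathcal O[x]$ by Gauss's lemma. The matrix $U^g$ reduces to $U$. Hence $w$ reduces to a nonzero vector $\bar w\in\bigwedge^eM$ which satisfies the Pl\"ucker relations and $\partial\bar w=\bar f\bar w$. The set $\{u\in M\mid u\wedge\bar w=0\}$ is then a submodule of $M$ of rank $e$, a contradiction. So $M'$ is irreducible.

\subsubsection{The two-form}
The matrix $g^{-1}g_0$ makes $U^g$ upper triangular, and so defines a formal flag $F$ of $M'$. We have $\rd U=0$ and $\rd g_0=0$, since $\rd$ is taken relative to $k$. Lemma \ref{l:cocycle} and \eqref{eq:variation} give
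\[
\omega(M',F)=c(U,g_0)-c(U,g)=-\big\langle g^{-1}\rd g,\ \nabla_{U^g}(g^{-1}\rd g)\big\rangle.
\]
Extend $\partial/\partial t_1$ and $\partial/\partial t_2$ from $R$ to $k$-derivations of $\bC$. The value of $\omega(M',F)$ on this pair is an element of $R$ with constant term
\[
-(\xi_1,\nabla\xi_2)+(\xi_2,\nabla\xi_1)=-2(\xi_1,\nabla\xi_2)\neq0.
\]
Thus $\omega(M',F)\neq0$. Theorem \ref{t:main}(ii) now follows from Corollary \ref{c:obstruction}, \eqref{eq:units} and Lemma \ref{l:criterion}(ii). \qed

\subsection{Ore sets with one generator}
Theorem \ref{t:main} provides many Ore sets. We finish by showing that very few Ore sets consist of the powers of a single element. We use the following result of Kanel-Belov and Fedorov \cite[Theorem A.2]{KF}: a simple $A$-module $M$ with $\Ext^1_A(M,M)=0$ is the twist of $\bC[x]$ by an automorphism of $A$. Equivalently, it is a twist of $\delta_0$.

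\begin{thm}
Let $P\in A$ be non-scalar. The powers of $P$ form an Ore set if and only if $\sigma(P)\in\bC[x]$ for some automorphism $\sigma$ of $A$.
\end{thm}

\begin{proof}
The condition is sufficient, since it makes $[P,-]$ locally nilpotent. For the converse, we use the Euler form
\[
\chi(N,N')=\dim\Hom_A(N,N')-\dim\Ext^1_A(N,N')
\]
on modules of finite length. It is additive in exact sequences, as $A$ is hereditary. For connections, it equals $\chi(\bA^1,N^\vee\otimes N')$. By Lemma \ref{l:smooth} and \eqref{eq:Deligne}, it is therefore finite and symmetric.

Let $M_1,\dots,M_t$ be the distinct composition factors of $A/AP$, with multiplicities $\mu_i$. Put $e_{ij}=\dim\Ext^1_A(M_i,M_j)$, so that $e_{ij}=e_{ji}$. The Ore condition implies that $P$ acts locally nilpotently on $A/AP$, and hence on each $M_j$. Its kernel and cokernel on $M_j$ are $\Hom_A(A/AP,M_j)$ and $\Ext^1_A(A/AP,M_j)$. As the kernel is finite-dimensional, $M_j$ is an artinian $\bC[\![P]\!]$-module. It is thus the direct sum of a finite-dimensional module and finitely many copies of $\bC[P^{\pm1}]/\bC[P]$. At least one copy occurs, since $M_j$ is infinite-dimensional. So $P$ has positive index on $M_j$; that is,
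\[
\mu_j-\sum_i\mu_ie_{ij}=\chi(A/AP,M_j)>0\qquad\text{for all } j.
\]
If some $e_{ij}$ were nonzero, we would get both $\mu_j>\mu_i$ and $\mu_i>\mu_j$. Hence all $e_{ij}$ vanish, including those with $i=j$. After applying an automorphism, we may assume that $M_1=\delta_0$.

Suppose that some $M=M_j$ has rank $n>0$ over $\bC[x]$. Being simple, it is torsion-free over $\bC[x]$. Let $S\subset\bA^1$ be a finite set containing $0$ and the singular points of $M$, and let $M_S$ be obtained from $M$ by inverting $x-z$ for all $z\in S$. Then $M_S/M\cong\bigoplus_{z\in S}\delta_z^{\oplus u_z}$ for some $u_z\geq0$. Since $\chi(\delta_z,M_S)=0$ and the $\delta_z$ are orthonormal for $\chi$, we have
\[
u_z=-\chi(\delta_z,M)=\dim M/(x-z)M\leq n.
\]
Moreover, $u_0=e_{1j}=0$. Applying \eqref{eq:Deligne} to $M_S^\vee\otimes M_S$, we obtain
\[
1=\chi(M,M)=\chi(M_S,M_S)+\sum_{z\in S}u_z^2\leq(1-|S|)n^2+(|S|-1)n^2=0,
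\]
which is absurd. Therefore $A/AP$ is a torsion $\bC[x]$-module, which means that $P\in\bC[x]$.
\end{proof}

\end{document}
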